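\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Opt}{\textup{\textsc{Opt}}}
\newcommand{\Rev}{\textup{\textsc{Rev}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\epsilon}

\title{A Short Proof of the Targeted Sample Complexity Bounds\\ in Auction Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Huang, Shen, and Wang (EC 2021) studied a seller who can sample each buyer's prior on any quantile interval of length at least $\Delta$. Their main theorem bounds the number of such samples needed to learn an $\ep$-optimal auction for $n$ buyers with bounded, regular, or monotone hazard rate priors. We give a short proof of this theorem for all of these families and every $\Delta\in[0,1]$. It rests on two observations. The largest of several samples from an interval comes from close to its left endpoint, and an auction remains feasible when the quantile cutoff of each buyer is lowered. No information theory is needed. The proof also improves the bounds: the term that does not depend on $\Delta$ becomes $\tilde O(\ep^{-1})$ for every family.
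\end{abstract}

\section{Introduction}

Suppose that a gallery has one painting to sell and $n$ interested collectors, whose values are drawn independently from priors $D_1,\dots,D_n$. A gallery that knew the priors would run the optimal auction of Myerson~\cite{Mye81}. In reality it has only records of what similar collectors have bid before. Cole and Roughgarden~\cite{CR14} modeled these records as i.i.d.\ samples. For values in $[0,1]$, Guo, Huang, and Zhang~\cite{GHZ19} showed that it takes $\tilde\Theta(n\ep^{-2})$ samples per buyer to come within $\ep$ of the optimal revenue.

Now let the gallery be selective. It may ask, say, for a random record from the top tenth of past bids. This is the \emph{targeted sampling} model of Hu, Huang, Shen, and Wang~\cite{HHSW21}, in which any quantile interval of length at least $\Delta$ can be sampled. Their main theorem says that targeting multiplies the i.i.d.\ bound by $\Delta$, until a floor is reached. For values in $[0,1]$ their bound is $\tilde O(n\Delta\ep^{-2}+\ep^{-1})$.

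Their proof is information theoretic. It uses ironed virtual values to find the part of each prior that matters, truncates the priors at both ends, shades them by piecewise defined functions, and estimates the Kullback--Leibler (KL) divergence caused by the shading. The ranges $\Delta=0$, $0<\Delta<\frac1n$, and $\Delta\ge\frac1n$ each have their own algorithm and analysis. This paper reaches the same conclusion by comparing revenues directly.

\subsection{Our Contributions}

We reprove the multi-buyer bounds of Hu et al.\ (Theorems 3.1, 4.2, and 4.7 in the arXiv version of~\cite{HHSW21}) as a single statement, Theorem~\ref{thm:main}. As Table~\ref{table:multi} shows, we match two of the four bounds and improve the other two. Their separate results for a single buyer are not our subject.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Priors & Hu et al.~\cite{HHSW21} & Theorem~\ref{thm:main}\\
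\hline
$[0,1]$-bounded & $\tilde O(n\Delta\ep^{-2}+\ep^{-1})$ & $\tilde O(n\Delta\ep^{-2}+\ep^{-1})$\\
\hline
$[1,H]$-bounded & $\tilde O(n\Delta H\ep^{-2}+H^{1/2}\ep^{-1})$ & $\tilde O(n\Delta H\ep^{-2}+\ep^{-1})$\\
\hline
Regular & $\tilde O(n\Delta\ep^{-3}+\ep^{-3/2})$ & $\tilde O(n\Delta\ep^{-3}+\ep^{-1})$\\
\hline
Monotone hazard rate & $\tilde O(n\Delta\ep^{-2}+\ep^{-1})$ & $\tilde O(n\Delta\ep^{-2}+\ep^{-1})$\\
\hline
\end{tabular}
\caption{Targeted samples per buyer. The notation $\tilde O$ hides factors polylogarithmic in $n$, $H$, $\ep^{-1}$, and the inverse failure probability.}
\label{table:multi}
\end{table}

We cut the quantile space into cells, the cell at quantile $q$ having length $\gamma q+\eta$. For values in $[0,1]$, think of $\gamma\approx\ep$ and $\eta\approx\ep/n$. The proof has two ingredients.

\paragraph{One Value per Cell.}
To obtain a value from a cell of length $g<\Delta$, sample about $\Delta/g$ times from an interval that begins with the cell, and keep the largest value. The cell lengths form a geometric sequence, so all cells together cost $\tilde O\big(\frac1\gamma+\frac{\Delta}{\gamma\eta}\big)$ samples. This is already the bound in the table.

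\paragraph{Lowering the Cutoffs.}
An auction serves a buyer when her quantile is below a cutoff $t$ determined by the others, and earns $t$ times the value at $t$. If we know one value per cell, we can support the same price by lowering $t$ by two cells. Lower cutoffs never make two buyers claim the item, so this can be done for all buyers at once. For values in $[0,1]$ the loss is $O(\gamma+n\eta)=O(\ep)$.

\medskip
Each of the other families takes one more paragraph. The only results we use without proof are Myerson's characterization of truthful and optimal auctions and, when $\Delta>\frac12$, the Chernoff bound.

\subsection{Related Works}

Running Myerson's auction on an underestimate of the prior is an idea of Roughgarden and Schrijvers~\cite{RS16} and Guo et al.~\cite{GHZ19}. Like~\cite{GHZ19,HHSW21}, we justify it by the strong revenue monotonicity of Devanur, Huang, and Psomas~\cite{DHP16}, for which we include a proof. The remaining task is to show that the underestimate has nearly the optimal revenue of the prior. This is done by KL divergence in~\cite{GHZ19,HHSW21}. Guo, Huang, Tang, and Zhang~\cite{GHTZ21}, working with the Hellinger distance, extended the i.i.d.\ analysis to all strongly monotone problems. Our second ingredient replaces this step.

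Chen, Li, Li, and Lu~\cite{CLLL18} handled exact queries ($\Delta=0$) with a geometric grid of quantiles, and noted that i.i.d.\ samples can mimic such queries. Hu et al.\ pointed out that the multiplicative accuracy of this grid is too costly to reach by sampling. Our grid is the geometric one with an additive term that keeps the cells from becoming too short. Generating a grid by iterating a map, and placing a discrete distribution on it, follows the ``pinpoints'' of~\cite{HHSW21}.

Accounting for revenue in quantile space goes back to Bulow and Roberts~\cite{BR89}, and Cole and Roughgarden~\cite{CR14} already compared auctions at shifted quantiles. For regular priors we use a variant of the top promotion of Hartline and Taggart~\cite{HT19}. Feng and Jin~\cite{FJ24} studied relaxations of the regularity and hazard rate conditions, to which our proof also applies (Remark~\ref{rem:quasi}). Jin, Tang, Wang, and Zhang~\cite{JTWZ26} recently obtained sharp single-buyer bounds for these families with i.i.d.\ samples and pricing queries.

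\section{Preliminaries}
\label{sec:prelim}

\subsection{Model}

One item is sold to $n$ buyers with nonnegative values drawn from $\bm D=D_1\times\dots\times D_n$. All auctions are dominant strategy incentive compatible and individually rational. We write $\Rev(M,\bm D)$ for the expected revenue of auction $M$, and $\Opt(\bm D)$ for its supremum over $M$. Let $x^+=\max\{x,0\}$.

\subsubsection*{Quantiles}
For a distribution $D$ and $q\in(0,1]$, the \emph{value at quantile $q$} and the \emph{revenue curve} are
\[
v^D(q)=\max\Big\{p:\Pr_{x\sim D}[x\ge p]\ge q\Big\},\qquad R^D(q)=q\cdot v^D(q),
\]
with $R^D(0)=0$. The function $v^D$ is nonincreasing, and $v^D(u)\sim D$ for uniform $u$. We abbreviate $v_i=v^{D_i}$ and $R_i=R^{D_i}$, and view buyer $i$'s value as $v_i(u_i)$, where $\bm u$ is uniform on $(0,1]^n$. Posting a price to one buyer shows that $\Opt(\bm D)\ge R_i(q)$ for all $i$ and $q$. Stochastic dominance, written $\bm D\succeq\bm E$, means $v^{D_i}\ge v^{E_i}$ for every $i$.

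The prior is \emph{regular} if every $R_i$ is concave on $(0,1]$. It has \emph{monotone hazard rate} (MHR) if every function $p\mapsto-\ln\Pr_{x\sim D_i}[x>p]$ is convex and vanishes at $0$. For priors with densities, these are the usual conditions that the virtual value and the hazard rate, respectively, are nondecreasing. Bounded priors are otherwise arbitrary and may have atoms.

\subsubsection*{Targeted Sampling}
The seller names a buyer $i$ and an interval $J\subseteq[0,1]$ of length at least $\Delta$. She receives $v_i(u)$ for a fresh uniform $u\in J$, and does not see $u$. When $\Delta=0$, the interval may be a point, and the sample is called a \emph{targeted query}. When $\Delta=1$, samples are i.i.d.

\subsection{Technical Preliminaries}

\begin{lemma}[Chernoff Bound]
\label{lem:chernoff}
Let $X$ be binomial with mean at most $\mu$, and let $0<\lambda\le\mu$. Each of the events $X\ge\Ex X+\lambda$ and $X\le\Ex X-\lambda$ has probability at most $\exp(-\lambda^2/(3\mu))$.
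\end{lemma}

\subsubsection*{Cutoff Rules}
A \emph{cutoff rule} $\bm t$ consists of measurable functions $t_i=t_i(\bm u_{-i})\in[0,1]$ such that, for every $\bm u$, at most one buyer has $u_i<t_i$. Its \emph{worth} under $\bm D$ is
\[
W_{\bm D}(\bm t)=\sum_{i=1}^n\Ex\big[R^{D_i}(t_i)\big].
\]
Whether $\bm t$ is a cutoff rule does not depend on the prior. We state two known facts in this language.

\begin{lemma}[Myerson~\cite{Mye81}]
\label{lem:myerson}
$\Opt(\bm D)\le\sup_{\bm t}W_{\bm D}(\bm t)$, where $\bm t$ ranges over cutoff rules.
\end{lemma}

\begin{proof}
By Myerson's theorem, it suffices to consider deterministic auctions, in which each buyer faces a price determined by the other bids.\footnote{See~\cite{MS10} for priors without densities. For unbounded priors the supremum defining $\Opt$ need not be attained; apply the theorem to values capped at $B$ and let $B\to\infty$.} Fix $\bm u_{-i}$ and let $p$ be buyer $i$'s price. She wins on an initial interval of quantiles, whose length we call $t_i$. If $t_i>0$, her value is at least $p$ with probability at least $t_i$, so $p\le v_i(t_i)$. Her expected payment is therefore at most $R_i(t_i)$. There is at most one winner, so $\bm t$ is a cutoff rule.
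\end{proof}

For a finitely supported product distribution $\bm E$, let $M_{\bm E}$ be Myerson's optimal auction for $\bm E$, with bids rounded down and ties broken by index.

\begin{lemma}[Strong Revenue Monotonicity~\cite{DHP16}]
\label{lem:monotone}
If $\bm E$ is finitely supported and $\bm D\succeq\bm E$, then $\Rev(M_{\bm E},\bm D)\ge W_{\bm E}(\bm t)$ for every cutoff rule $\bm t$.
\end{lemma}

The usual statement has $\Opt(\bm E)$ on the right. Appendix~\ref{app:monotone} describes $M_{\bm E}$ explicitly and proves the form above from scratch.

\section{Multiple Buyers: Two Ingredients and the Main Theorem}

The algorithm has a size parameter $\kappa\ge1$ that determines how many samples it takes. It is nonadaptive, and the family of priors affects only how large $\kappa$ must be.

\begin{theorem}
\label{thm:main}
For any $n\ge1$, $\Delta\in[0,1]$, $\ep,\delta\in(0,1)$, and $\kappa\ge1$, Algorithm~\ref{alg:main} takes
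\[
O\Big(\frac1\ep\log\frac{2n\kappa}{\ep}+\frac{n\kappa\Delta}{\ep^2}\log\frac{2n\kappa}{\ep\delta}\Big)
\]
targeted samples per buyer. With probability at least $1-\delta$, the auction it returns has expected revenue at least:
\begin{enumerate}
\item $\Opt(\bm D)-\ep$, if $\bm D$ is $[0,1]$-bounded;
\item $(1-\ep)\Opt(\bm D)$, if $\bm D$ is $[1,H]$-bounded and $\kappa\ge H$;
\item $(1-\ep)\Opt(\bm D)$, if $\bm D$ is MHR and $\kappa\ge4\ln(5n/\ep)$;
\item $(1-\ep)\Opt(\bm D)$, if $\bm D$ is regular and $\kappa\ge5/\ep$.
\end{enumerate}
When $\Delta=0$, the samples are targeted queries and the guarantees hold with certainty.
\end{theorem}

The smallest permitted $\kappa$ gives the bounds in Table~\ref{table:multi}. Taking $\delta=\ep$ gives the same guarantees in expectation over the samples, with $2\ep$ in place of $\ep$.

\subsection{Ingredient 1: One Value per Cell}

Set
\[
\gamma=\frac\ep5,\qquad \eta=\frac{\gamma}{n\kappa},\qquad h(q)=(1-\gamma)q-\eta .
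\]
Let $q_0=1$ and $q_j=h(q_{j-1})$, and let $k\ge1$ be the last index with $q_k>0$. The \emph{cells} are the intervals $[q_j,q_{j-1}]$ for $1\le j\le k$. The gaps $g_j=q_{j-1}-q_j=\gamma q_{j-1}+\eta$ satisfy $g_{j+1}=(1-\gamma)g_j$, with $g_1\le1$ and $g_{k+1}>\eta$. Hence
\begin{equation}
\label{eqn:grid}
k\le\frac1\gamma\ln\frac1\eta,\qquad\qquad
\sum_{j=1}^k\frac1{g_j}\le\frac1\eta\sum_{r\ge0}(1-\gamma)^r=\frac1{\gamma\eta}.
\end{equation}
A number $w$ \emph{represents} cell $j$ of buyer $i$ if $v_i(q_{j-1})\le w\le v_i(q_j)$. In particular, any sample whose quantile lies in the cell represents it.

\begin{lemma}
\label{lem:cells}
For any $L>0$, using at most $k+\frac{6L\Delta}{\gamma\eta}$ targeted samples of buyer $i$, we can find $w_{i1},\dots,w_{ik}$ such that each $w_{ij}$ represents cell $j$ with probability at least $1-2e^{-L}$. When $\Delta=0$, this takes $k$ queries and never fails.
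\end{lemma}

\begin{proof}
Write $[a,b]$ for cell $j$.

Suppose $\Delta\le\frac12$. If $g_j\ge\Delta$, one sample from $[a,a+\Delta]$ represents the cell. This covers $\Delta=0$. Otherwise, both $[a,a+\Delta]$ and $[b-\Delta,b]$ contain the cell, and at least one of them lies in $[0,1]$. Sample that interval $\lceil L\Delta/g_j\rceil$ times. Keep the largest value if it is the first interval, and the smallest if it is the second. The kept value represents the cell as soon as some sample falls in the cell, which fails with probability at most $(1-g_j/\Delta)^{L\Delta/g_j}\le e^{-L}$. By Eqn.~\eqref{eqn:grid}, the total number of samples is at most $k+\frac{L\Delta}{\gamma\eta}$.

Suppose $\Delta>\frac12$. Draw $m=\lceil\frac{3L}{\gamma\eta}\rceil\le1+\frac{6L\Delta}{\gamma\eta}$ samples from $[0,1]$, shared by all cells, and let $w_{ij}$ be the $\lceil m\frac{a+b}2\rceil$-th largest. It represents the cell unless at least $ma+mg_j/2$ sampled quantiles lie in $[0,a]$, or at most $mb-mg_j/2$ lie in $[0,b]$. Since $g_j^2=(\gamma b+\eta)^2\ge4\gamma\eta b$, Lemma~\ref{lem:chernoff} with $\mu=mb$ bounds the probability of each event by $\exp(-mg_j^2/(12b))\le e^{-L}$.
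\end{proof}

\subsection{Ingredient 2: Lowering the Cutoffs}

The algorithm assigns each representative to the next cell toward quantile $0$, where it underestimates the true value.

\begin{algo}
\label{alg:main}
For each buyer $i$, obtain $w_{i1},\dots,w_{ik}$ from Lemma~\ref{lem:cells} with $L=\ln(2nk/\delta)$. Let $E_i$ put mass $q_j-q_{j+1}^+$ on $w_{ij}$ for $1\le j\le k$, and the remaining mass $1-q_1$ on $0$. Return $M_{\bm E}$.
\end{algo}

\begin{lemma}
\label{lem:lower}
If every $w_{ij}$ represents its cell, then for every cutoff rule $\bm t$,
\[
\Rev(M_{\bm E},\bm D)\ \ge\ \sum_{i=1}^n\Ex\Big[\big((1-2\gamma)t_i-2\eta\big)^+\,v_i(t_i)\Big],
\]
where the product is read as $0$ when $t_i=0$.
\end{lemma}

\begin{proof}
The representatives satisfy $w_{i1}\le\dots\le w_{ik}$. So $v^{E_i}$ equals $w_{ij}$ on $(q_{j+1}^+,q_j]$, and $0$ on $(q_1,1]$. As $w_{ij}\le v_i(q_j)$, we have $\bm D\succeq\bm E$.

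Let $s_i=h(h(t_i))^+$. Since $s_i\le t_i$, and $s_i$ depends only on $\bm u_{-i}$, the vector $\bm s$ is a cutoff rule. Lemma~\ref{lem:monotone} gives
\[
\Rev(M_{\bm E},\bm D)\ \ge\ \sum_{i=1}^n\Ex\big[R^{E_i}(s_i)\big].
\]
If $s_i>0$, take $j$ with $q_{j+1}<s_i\le q_j$. Then $t_i>q_{j-1}$, because $h$ is increasing. Hence $v^{E_i}(s_i)=w_{ij}\ge v_i(q_{j-1})\ge v_i(t_i)$, and so $R^{E_i}(s_i)\ge s_i\,v_i(t_i)$. Finally, $h(h(t))\ge(1-2\gamma)t-2\eta$ for $t\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The number of samples follows from Lemma~\ref{lem:cells}, Eqn.~\eqref{eqn:grid}, and $\frac1{\gamma\eta}=25n\kappa\ep^{-2}$. By a union bound, all $nk$ values represent their cells with probability at least $1-\delta$, and with certainty when $\Delta=0$. Assume that they do, and write $\Opt=\Opt(\bm D)$.

Let $\rho_i=\sup_{q\le2\eta}R_i(q)$. For $0<t\le1$, since $v_i$ is nonincreasing,
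\[
\big((1-2\gamma)t-2\eta\big)^+v_i(t)\ \ge\ (1-2\gamma)R_i(t)-\min\{t,2\eta\}\,v_i(t)\ \ge\ (1-2\gamma)R_i(t)-\rho_i .
\]
Lemmas~\ref{lem:lower} and~\ref{lem:myerson} therefore give
\begin{equation}
\label{eqn:tail}
\Rev(M_{\bm E},\bm D)\ \ge\ (1-2\gamma)\Opt-\sum_{i=1}^n\rho_i .
\end{equation}

\paragraph{Bounded Priors.}
For values in $[0,1]$, we have $\Opt\le1$ and $\sum_i\rho_i\le2n\eta\le2\gamma$. For values in $[1,H]$ and $\kappa\ge H$, we have $\Opt\ge1$ and $\sum_i\rho_i\le2n\eta H\le2\gamma\,\Opt$. Parts 1 and 2 follow from Eqn.~\eqref{eqn:tail}.

\paragraph{MHR Priors.}
Let $S(p)=\Pr_{x\sim D_i}[x>p]$ and $a=v_i(1/e)$, so that $S(a)\le1/e$ and $a\le e\,\Opt$. Convexity of $-\ln S$ gives
\begin{equation}
\label{eqn:mhr}
S(ra)\le S(a)^r\le e^{-r}\qquad\text{for all } r\ge1 .
\end{equation}
Thus $v_i(q)\le a\ln(1/q)$ for $q\le1/e$.\footnote{For discrete MHR priors on the positive integers, Eqn.~\eqref{eqn:mhr} holds for integer $r$. This changes only the constant in $\kappa$.} Put $z=n/\gamma>5$ and $\bar q=1/(2z\ln z)$, and note that $z^{-2}\le\bar q\le1/e$. The assumption $\kappa\ge4\ln z$ means $2\eta\le\bar q$. As $q\ln(1/q)$ increases on $(0,1/e]$,
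\[
\rho_i\ \le\ e\,\Opt\cdot\bar q\ln(1/\bar q)\ \le\ e\,\Opt/z\ \le\ 3\gamma\,\Opt/n .
\]
Part 3 follows from Eqn.~\eqref{eqn:tail}.

\paragraph{Regular Priors.}
Here $\rho_i$ can be comparable to $\Opt$, so we first move the cutoffs away from $0$. Let $\tau=\gamma/n$ and $u'_j=(u_j-\tau)/(1-\tau)$. Given a cutoff rule $\bm t$, define
\[
T_i(\bm u_{-i})=
\begin{cases}
\tau+(1-\tau)\,t_i(\bm u'_{-i}) & \text{if } u_j>\tau \text{ for all } j\ne i,\\
0 & \text{otherwise.}
\end{cases}
\]
This is a cutoff rule. Indeed, if some $u_j\le\tau$, every buyer other than $j$ has cutoff $0$. Otherwise, $u_i<T_i$ is equivalent to $u'_i<t_i(\bm u'_{-i})$, which holds for at most one $i$.

Since $R_i$ is concave and nonnegative,
\begin{equation}
\label{eqn:regular}
R_i\big(\tau+(1-\tau)t\big)\ge(1-\tau)R_i(t)\qquad\text{for all } t\in[0,1].
\end{equation}
The first case in the definition of $T_i$ has probability $(1-\tau)^{n-1}$, and $\bm u'_{-i}$ is uniform conditioned on it. Hence $W_{\bm D}(\bm T)\ge(1-\tau)^nW_{\bm D}(\bm t)\ge(1-\gamma)W_{\bm D}(\bm t)$.

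The assumption $\kappa\ge1/\gamma$ means $\eta\le\gamma\tau$, so $\eta\le\gamma T_i$ whenever $T_i>0$. Lemma~\ref{lem:lower}, applied to $\bm T$, now gives
\[
\Rev(M_{\bm E},\bm D)\ \ge\ (1-4\gamma)W_{\bm D}(\bm T)\ \ge\ (1-5\gamma)W_{\bm D}(\bm t).
\]
Part 4 follows from Lemma~\ref{lem:myerson}. \qed

\begin{remark}
\label{rem:quasi}
Regularity entered only through Eqn.~\eqref{eqn:regular}, which holds whenever $R_i(q)/(1-q)$ is nondecreasing. The MHR condition entered only through Eqn.~\eqref{eqn:mhr}, which holds whenever $-\ln S(p)/p$ is nondecreasing. These are the \emph{quasi-regular} and \emph{quasi-MHR} conditions studied by Feng and Jin~\cite{FJ24}, so parts 4 and 3 extend to those families. In particular, taking $\Delta=1$ shows that $\tilde O(n\ep^{-3})$ i.i.d.\ samples suffice for $n$ quasi-regular buyers, which is the sample complexity conjectured in~\cite{FJ24}.
\end{remark}

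\appendix
\section{Missing Proof in Section~\ref{sec:prelim}}
\label{app:monotone}

We prove Lemma~\ref{lem:monotone} by a single-item version of the coupling and amortization approach of~\cite{DHP16}.

\paragraph{The Auction.}
Let $\bar R_i$ be the least concave majorant of $R^{E_i}$ on $[0,1]$. As $E_i$ is finitely supported, $\bar R_i$ is piecewise linear and agrees with $R^{E_i}$ at its breakpoints $0=b_0<b_1<\dots<b_r=1$. (We suppress the index $i$.) Let $\phi_1>\dots>\phi_r$ be its slopes. Let $p_\ell=v^{E_i}(b_\ell)$, so that $p_1\ge\dots\ge p_r$ and $\bar R_i(b_\ell)=b_\ell p_\ell$.

The \emph{score} of buyer $i$'s bid $x$ is $\max(\{0\}\cup\{\phi_\ell:p_\ell\le x\})$. In $M_{\bm E}$ the highest positive score wins, with ties broken by index, and the winner pays her least winning bid. Scores are nondecreasing in the bid, so the auction is truthful and individually rational.

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
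Put $y_i=\phi_\ell^+$ when $u_i\in(b_{\ell-1},b_\ell]$. For a cutoff rule $\bm t$, we have $R^{E_i}(t_i)\le\bar R_i(t_i)\le\int_0^{t_i}y_i\,du_i$. Therefore
\[
W_{\bm E}(\bm t)\ \le\ \Ex\Big[\sum_i y_i\,\ind\{u_i<t_i\}\Big]\ \le\ \Ex\big[\max_i y_i\big].
\]
It remains to show that $M_{\bm E}$ earns at least $\Ex[\max_iy_i]$ on the bids $v_i(u_i)$. Each buyer's score is at least $y_i$, because $u_i\le b_\ell$ implies $v_i(u_i)\ge p_\ell$ by dominance. Let $c_i$ be the highest score among the buyers other than $i$, or $0$ if $n=1$. We claim that for every fixed $\bm u_{-i}$,
\begin{equation}
\label{eqn:amortize}
\Ex_{u_i}[\text{payment of } i]\ \ge\ \Ex_{u_i}\big[c_i\,\ind\{i\text{ wins}\}+(y_i-c_i)^+\big].
\end{equation}
The slopes that would be winning scores form a prefix $\phi_1,\dots,\phi_\ell$. They are at least $c_i$, and the other slopes are at most $c_i$. If the prefix is empty, both sides of Eqn.~\eqref{eqn:amortize} vanish. Otherwise buyer $i$ faces the price $p_\ell$, which she meets with some probability $\pi\ge b_\ell$, and
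\[
\Ex_{u_i}\big[(y_i-c_i)^+\big]=\bar R_i(b_\ell)-b_\ell c_i=b_\ell(p_\ell-c_i).
\]
In particular $p_\ell\ge c_i$. Her expected payment is thus $\pi p_\ell\ge\pi c_i+b_\ell(p_\ell-c_i)$, which is the claim.

Sum Eqn.~\eqref{eqn:amortize} over the buyers and take expectations. All terms on the right are nonnegative. If buyer $i$ wins, her term alone is $\max\{c_i,y_i\}\ge\max_jy_j$. If nobody wins, every score is $0$, and so is $\max_jy_j$. Hence $\Rev(M_{\bm E},\bm D)\ge\Ex[\max_jy_j]$.
\end{proof}

\end{document}
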